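\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\title{Bivariate splines with non-rational dimension series.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dimension problem for bivariate splines asks for the dimension of the space of $C^r$ piecewise polynomials of degree at most $d$ on a plane triangulation. We show that this problem contains the problem of computing the Hilbert functions of all symbolic powers of any finite set of points in the real projective plane. We then construct a triangulated triangle with integer vertices for which the generating function of the dimensions, in the two variables $r$ and $d$, is not rational. Thus no piecewise quasi-polynomial dimension formula exists, even for this single triangulation.
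\end{abstract}
\maketitle

\section{Introduction}

All triangulations below are finite, have straight edges, and cover a simple polygon in $\RR^2$.

The purpose of this article is to show that the known dimension formulas for spline spaces have no extension of the same kind to all degrees. For a triangulation $\Delta$, let $S^r_d(\Delta)$ be the space of $C^r$ functions that restrict to a polynomial of degree at most $d$ on each triangle. We collect the dimensions of these spaces in the series
\[ H_\Delta(s,t) = \sum_{r,d\geq 0} \dim S^r_d(\Delta)\, s^r t^d.\]
Billera and Rose \cite{BR} proved that the coefficient of each $s^r$ is a rational function of $t$. We are interested in what happens when $r$ also varies.

The problem of finding $\dim S^r_d(\Delta)$ goes back to Strang \cite{Strang}; see \cite{LS, LST} for its history. Schumaker \cite{Schumaker} gave a lower bound in terms of the numbers of interior edges and vertices, and the number of slopes at each interior vertex. The bound is equal to the dimension for $d\geq 4r+1$ by Alfeld and Schumaker \cite{AS}, and for $d\geq 3r+2$ by Hong \cite{Hong}. In low degrees the problem has remained open. Formulas valid for all $r$ and $d$ are known in special cases. These include stars of vertices \cite{Schumaker}, the quasi-cross-cut partitions of Chui and Wang \cite{CW}, and triangulations with a single totally interior edge, where DiPasquale and Yuan \cite{DY} express the dimension by counting lattice points in a polytope.

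Each of these formulas is \emph{piecewise quasi-polynomial}: its domain is a finite union of rational polyhedra, and on each of them it is a polynomial in $r,d$ with periodic coefficients. Such functions have rational generating series \cite{Woods}. We construct a triangulation $\Delta$ for which $H_\Delta$ is not rational. Hence there is no formula of this type for all $r$ and $d$, however it is allowed to depend on the geometry of $\Delta$.

The proof uses the duality of Emsalem and Iarrobino \cite{EI} between powers of linear forms and fat points. Geramita and Schenck \cite{GS} applied this duality to plane splines. There the edges at a vertex give points on a line, whose Hilbert functions are elementary. Non-collinear points in $\PP^2$ have appeared in the study of splines in three variables \cite{ANS}, and DiPasquale and Villamizar \cite{DV} used their Waldschmidt constants to bound dimensions on tetrahedral vertex stars. We show that arbitrary sets of points in $\PP^2$ already occur for splines in two variables.

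There are two steps in doing so. We first subdivide a triangulation so that, in low degrees, a spline can change only across a prescribed set of segments, and so that crossings of these segments have no effect. We then take the segments to form a large complete graph, with some of its edges prolonged to the boundary. The complete graph behaves like a single vertex at which non-concurrent lines meet. For $d=r+1$ this is the rigidity of complete graphs in Whiteley's cofactor matroids \cite{Whiteley}. We need it when $d-r$ grows linearly with $r$.

\section{Statement of the main results.}

For a finite set $Z\subset \PP^2(\RR)$ and $m\geq 1$, let $h_Z(m,d)$ be the dimension of the space of forms of degree $d$ that have multiplicity at least $m$ at every point of $Z$. This is the Hilbert function of the $m$-th symbolic power of the ideal of $Z$. It is the same over $\RR$ and over $\CC$.

\subsection{Splines and fat points.}

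For integers $n\geq 5$ and $k\geq 0$, define
\begin{align*}
P_{n,k}(r,d) = {}& \binom{d+2}{2} + \left(\binom{2n}{2}+k\right)\binom{d-r+1}{2}\\
& - 2n\left(\binom{d+2}{2}-\binom{r+2}{2}-\sigma_n(r)\right),
\end{align*}
where
\[ \sigma_n(r) = \sum_{i\geq 1}\max\{0,\ r+1-(2n-2)i\}.\]

\begin{theorem}\label{thm-fat}
Let $K\subseteq\RR$ be a field, let $Z\subset\PP^2(K)$ be a set of $k$ points, and let $n\geq \max\{k,5\}$. There is a triangulation $\Delta$ of a triangle, with vertices in $K^2$, such that
\[ \dim S^r_d(\Delta) = P_{n,k}(r,d) + h_Z(d-r,d)\]
for all $r,d\geq 0$ that satisfy
\begin{equation}\label{eq-range}
4(d-r)\leq d< n(d-r).
\end{equation}
The number of triangles in $\Delta$ is bounded in terms of $n$.
\end{theorem}

No information about $Z$ has to be lost because of the restriction (\ref{eq-range}).

\begin{corollary}\label{cor-all}
For every set $Z\subset\PP^2(\RR)$ of $k$ points there is a triangulation $\Delta$ such that $H_\Delta$ determines $h_Z(m,d)$ for all $m$ and $d$. The rule for recovering $h_Z$ from $H_\Delta$, and a bound on the number of triangles, depend only on $k$.
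\end{corollary}

It follows that no finite range of smoothness determines the series $H_\Delta$.

\begin{corollary}\label{cor-test}
There is a combinatorial type of triangulations with the following property. For every $r_0$ there are two triangulations $\Delta,\Delta'$ of this type such that
\[ \dim S^r_d(\Delta)=\dim S^r_d(\Delta') \quad\text{for all } r\leq r_0 \text{ and all } d,\]
but $H_\Delta\neq H_{\Delta'}$.
\end{corollary}

\subsection{Non-rational series.}

The Waldschmidt constant of $Z$ is
\[ \theta(Z) = \inf\left\{ \frac{d}{m} \ :\ h_Z(m,d)>0\right\}.\]

\begin{theorem}\label{thm-crit}
Let $Z$, $n$ and $\Delta$ be as in Theorem~\ref{thm-fat}. If $\theta(Z)$ is irrational and $4<\theta(Z)<n$, then $H_\Delta$ is not a rational function.
\end{theorem}

The following set satisfies these conditions with $K=\QQ$ and $n=31$.

\begin{proposition}\label{prop-ex}
Let $Z\subset\PP^2(\QQ)$ consist of the three coordinate points and the $28$ points
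\[ [\,u^2v : \pm v^2w : \pm w^2u\,],\]
where $(u,v,w)$ runs over the seven Pythagorean triples in Table~\ref{tab}. Then
\[ \theta(Z) = \frac{51+\sqrt{21}}{10} = 5.558\ldots\]
\end{proposition}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|}
\hline
$(u,v,w)$ & $u^4+u^2v^2+v^4$\\
\hline
$(3,4,5)$ & $13\cdot 37$\\
$(5,12,13)$ & $109\cdot 229$\\
$(8,15,17)$ & $13^2\cdot 409$\\
$(7,24,25)$ & $13\cdot 61\cdot 457$\\
$(20,21,29)$ & $13\cdot 97\cdot 421$\\
$(12,35,37)$ & $13\cdot 73\cdot 1789$\\
$(9,40,41)$ & $13\cdot 157\cdot 1321$\\
\hline
\end{tabular}
\\[2ex]
\caption{The triples in Proposition~\ref{prop-ex}, with the prime factorizations used in its proof.}\label{tab}
\end{table}

Clearing the denominators of the vertices gives our main conclusion.

\begin{corollary}\label{cor-main}
There is a triangulation $\Delta$ of a triangle, with vertices in $\ZZ^2$, such that $H_\Delta$ is not a rational function. In particular, $\dim S^r_d(\Delta)$ is not a piecewise quasi-polynomial function of $(r,d)$.
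\end{corollary}

In this example the behaviour of the dimension changes across the ray
\[ d=\frac{207-\sqrt{21}}{166}\, r.\]

\begin{remark}
Bell, Chen, Nguyen and Zannier \cite{BCNZ} proved that a D-finite power series with integer coefficients of subexponential growth is rational. Hence the series in Corollary~\ref{cor-main} is not D-finite either. Replacing $\Delta$ by the cone over it divides the series by $1-t$ (see \cite{BR}), so there are such examples in every dimension greater than one.
\end{remark}

\begin{remark}
Further examples come from the recent proof of Nagata's conjecture \cite{OpenAI, Tevelev}, by which $\theta(Z)=\sqrt{k}$ for $k\geq 10$ points with algebraically independent affine coordinates. Theorem~\ref{thm-crit} applies to these whenever $k>16$ is not a square. Our proofs do not use this result.
\end{remark}

\begin{remark}
Our triangulations have many collinear edges, and (\ref{eq-range}) implies $d\leq 4r/3$. The results therefore say nothing about triangulations with generic vertices, or about the space $S^1_3(\Delta)$. They also do not exclude formulas that involve irrational constants depending on $\Delta$. By Corollary~\ref{cor-all}, however, any general formula must compute $h_Z$ for every $Z$.
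\end{remark}

\section{Proof of Theorem~\ref{thm-fat}}

Let $R=\RR[x_0,x_1,x_2]$. We identify $\RR^2$ with the plane $x_0=1$, and polynomials of degree at most $d$ with elements of $R_d$. Fix $r,d$ satisfying (\ref{eq-range}) and put $m=d-r\geq 1$. The triangulation that we construct will not depend on $r$ and $d$.

We use the same letter for a line and for a linear form defining it. For a line $\ell$, set
\[ B_\ell = \ell^{r+1}R_{m-1}\subset R_d, \qquad \dim B_\ell=\binom{m+1}{2}.\]
If $e$ is a segment in $\ell$, we also write $B_e$ for $B_\ell$.

A \emph{flow} on a triangulation $\Delta$ assigns to each oriented interior edge $e$ an element $f(e)\in B_e$. We require that $f(e)$ changes sign when $e$ is reversed, and that the sum of $f(e)$ over the edges leaving any interior vertex is zero. A piecewise polynomial is $C^r$ if and only if its jump across each interior edge $e$ lies in $B_e$. The jumps then form a flow. Since the domain is simply connected, every flow arises in this way, from a spline that is unique up to a global polynomial. This is the standard description by smoothing cofactors \cite{CW, LS}, and it gives
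\begin{equation}\label{eq-flow}
\dim S^r_d(\Delta) = \binom{d+2}{2}+\dim\{\text{flows on }\Delta\}.
\end{equation}

Let $R$ act on $S=\RR[X_0,X_1,X_2]$ by $x_i=\partial/\partial X_i$. This identifies $S_d$ with the dual of $R_d$. A line $\ell=\sum a_ix_i$ corresponds to the point $p=[a_0:a_1:a_2]$ of the dual plane. We have \cite{EI}
\begin{equation}\label{eq-dual}
B_\ell^\perp = \{F\in S_d \ :\ F \text{ has multiplicity at least } m \text{ at } p\}.
\end{equation}
Indeed, in linear coordinates where $\ell=x_0$, both sides consist of the forms of degree at most $r$ in $X_0$.

\begin{lemma}\label{lem-vertex}
Let $\ell_1,\ldots,\ell_j$ be distinct lines through one point. Then
\[ \dim (B_{\ell_1}+\cdots+B_{\ell_j}) = \sum_{i=1}^m \min\{r+1+i,\ ji\}.\]
In particular, the sum of these subspaces is direct if $j\leq 4$.
\end{lemma}

\begin{proof}
We may assume that the $j$ dual points lie on the line $X_0=0$. Write $F=\sum_q X_0^qF_q(X_1,X_2)$. The form $F$ has multiplicity at least $m$ at one of the points if and only if $F_q$ vanishes there to order at least $m-q$ for every $q<m$. Together the points impose $\min\{d-q+1,\ j(m-q)\}$ conditions on the binary form $F_q$. Now put $i=m-q$ and use (\ref{eq-dual}). If $j\leq 4$, then $(j-1)i\leq 3m\leq r$, so the minimum is always $ji$.
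\end{proof}

Let us now construct the set of segments. After a projective transformation over $K$, we may assume that the points of $Z$ are dual to lines $\ell_1,\ldots,\ell_k$ in $\RR^2$. Add further lines over $K$ to get $n$ distinct lines $\ell_1,\ldots,\ell_n$, and choose pairwise disjoint half-lines $\rho_i\subset\ell_i$.

\begin{lemma}\label{lem-points}
There is a set $W=\{w_1,\ldots,w_{2n}\}\subset K^2$ of $2n$ points such that:
\begin{enumerate}
\item $w_{2i-1}$ and $w_{2i}$ lie on $\rho_i$, with $w_{2i}$ farther from the end of $\rho_i$;
\item no three points of $W$ are collinear;
\item if a point outside $W$ lies on three of the lines $w_aw_b$, then these three lines are among $\ell_1,\ldots,\ell_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $w_1,\ldots,w_j$ have been chosen. Let $\cL_j$ consist of $\ell_1,\ldots,\ell_n$ and the lines $w_aw_b$ with $a<b\leq j$. Let $V_j$ consist of $w_1,\ldots,w_j$ and the intersection points of lines in $\cL_j$. Condition (1) prescribes a line $\ell_i$ for $w_{j+1}$ and leaves infinitely many choices on it. We take $w_{j+1}\notin V_j$ so that it avoids every line other than $\ell_i$ that belongs to $\cL_j$ or contains two points of $V_j$. This excludes finitely many choices.

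Each $\ell_i$ then contains exactly two points of $W$, and (2) follows. For (3), suppose that $q\notin W$ lies on three lines, not all in $\cL_0$. Let $w_aw_{j+1}\in\cL_{j+1}\smallsetminus\cL_j$ be one of them, with $j$ maximal. Two lines added at this step meet only at $w_{j+1}$. Hence the other two lines are in $\cL_j$, and $q\in V_j$. Then $w_{j+1}$ lies on the line through $w_a$ and $q$, contrary to its choice.
\end{proof}

Let $\Omega$ be a triangle with vertices in $K^2$ that contains $W$ in its interior. Let $G$ be the graph formed by the following segments:
\begin{itemize}
\item the $\binom{2n}{2}$ segments $[w_a,w_b]$;
\item for $i=1,\ldots,k$, the segment in $\rho_i$ that starts at $w_{2i}$, runs away from $w_{2i-1}$, and ends on $\partial\Omega$.
\end{itemize}
No point of $W$ lies in the relative interior of one of these segments. Since the $\rho_i$ are disjoint, a point outside $W$ lies on at most two segments, and these have different directions. We do not count such crossings as vertices of $G$. Thus a flow on $G$ assigns one element of $B_e$ to each whole oriented segment $e$, with sum zero at each point of $W$.

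\begin{lemma}\label{lem-subdiv}
There is a triangulation $\Delta$ of $\Omega$, with vertices in $K^2$, whose space of flows is isomorphic to the space of flows on $G$ for all $r,d$ satisfying (\ref{eq-range}). Its number of triangles is bounded in terms of $n$.
\end{lemma}

\begin{proof}
Cut $\Omega$ by all the lines $w_aw_b$, and divide the resulting convex cells by diagonals. This gives a triangulation $\Delta_0$ in which every segment of $G$ is a union of edges. Call these edges \emph{marked}.

Let $c_e$ be the midpoint of each interior edge $e$ of $\Delta_0$, and let $c_\tau$ be the centroid of each triangle $\tau$. Join $c_\tau$ to the three vertices of $\tau$ and to the points $c_e$ on its sides. Each $c_e$ now has four neighbours: the two ends of $e$ and two centroids. Move $c_e$ slightly to a point of $K^2$, as follows.
\begin{itemize}
\item If $e$ is not marked, move $c_e$ off the six lines that join two of its neighbours.
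\item If $e$ is marked, move $c_e$ along $e$ so that it avoids the other five of these lines.
\end{itemize}
No two of the points $c_e$ are neighbours, so these moves are independent. If they are small, the result is a triangulation $\Delta$.

Let $f$ be a flow on $\Delta$. We apply the last statement of Lemma~\ref{lem-vertex} three times.

First consider a vertex $c_e$. If $e$ is not marked, the four edges at $c_e$ lie on four distinct lines, so $f$ vanishes on all of them. If $e$ is marked, they lie on three distinct lines. Then $f$ vanishes on the two edges to the centroids, and takes the same value on the two parts of $e$, oriented in the same direction.

Next consider a vertex $c_\tau$. The only edges at $c_\tau$ on which $f$ can still be nonzero lead to the three vertices of $\tau$. They lie on three distinct lines, so $f$ vanishes on them too. Hence $f$ is supported on the segments of $G$.

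Finally, consider an interior vertex of $\Delta_0$ that is not in $W$. At most two segments of $G$ pass through it, and they lie on distinct lines. Hence the value of $f$ does not change along either segment at this vertex.

We conclude that $f$ is a flow on $G$. Conversely, a flow on $G$ extends by zero to a flow on $\Delta$.
\end{proof}

It remains to count the flows on $G$. Let $J_a\subset R_d$ be the sum of the spaces $B_e$ over the segments $e$ that end at $w_a$. These segments lie on exactly $2n-1$ lines. By (\ref{eq-range}) we have $(2n-2)m\geq r+1$, so Lemma~\ref{lem-vertex} gives
\begin{equation}\label{eq-J}
\dim J_a = \sum_{i=1}^m (r+1+i)-\sigma_n(r) = \binom{d+2}{2}-\binom{r+2}{2}-\sigma_n(r).
\end{equation}
Orient the segments. The flows on $G$ form the kernel of the map
\[ \partial: \bigoplus_{e\in G} B_e \longrightarrow \bigoplus_{a=1}^{2n} J_a\]
that takes the signed sum at each $w_a$. By (\ref{eq-flow}), (\ref{eq-J}) and Lemma~\ref{lem-subdiv},
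\[ \dim S^r_d(\Delta) = P_{n,k}(r,d)+\dim\operatorname{coker}\partial.\]

We compute the dual of the cokernel. The lines through $w_a$ form a line $L_a$ in the dual plane. No three of the $L_a$ are concurrent, by Lemma~\ref{lem-points}(2). The point $p_{ab}=L_a\cap L_b$ is dual to the line $w_aw_b$, and
\[ Z=\{p_{2i-1,2i}\ :\ i=1,\ldots,k\}.\]
By (\ref{eq-dual}), the space $J_a^\perp$ consists of the forms with multiplicity at least $m$ at every $p_{ab}$, $b\neq a$. A linear functional on $\operatorname{coker}\partial$ is therefore a tuple of classes $F_a\in S_d/J_a^\perp$ such that
\begin{enumerate}
\item[(a)] $F_a-F_b$ has multiplicity at least $m$ at $p_{ab}$, for all $a\neq b$;
\item[(b)] $F_{2i}$ has multiplicity at least $m$ at $p_{2i-1,2i}$, for $i=1,\ldots,k$.
\end{enumerate}
A form $F\in S_d$ with multiplicity at least $m$ at the points of $Z$ gives such a tuple, namely $(F,\ldots,F)$. By Lemma~\ref{lem-glue} below, every tuple that satisfies (a) is represented by a single form $F$. Condition (b) then says that $F$ has multiplicity at least $m$ at the points of $Z$. Since $d<nm$, Lemma~\ref{lem-star} with $N=2n$ shows that $F$ is unique. Hence $\dim\operatorname{coker}\partial=h_Z(m,d)$, which proves Theorem~\ref{thm-fat}.

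\section{Gluing forms along lines.}

Here we prove the two facts that were used to find the cokernel of $\partial$. Let $L_1,\ldots,L_N$ be distinct lines in $\PP^2$, where $N\geq 2$ and no three of the lines are concurrent. Let $p_{ab}=L_a\cap L_b$.

\begin{lemma}\label{lem-glue}
Let $F_1,\ldots,F_N\in S_d$. Assume that $F_a-F_b$ has multiplicity at least $m$ at $p_{ab}$ for all $a\neq b$. Then there is a form $F\in S_d$ such that $F_a-F$ has multiplicity at least $m$ at $p_{ab}$ for all $a\neq b$.
\end{lemma}

\begin{proof}
Let $\mu=\lceil m/2\rceil$, so that $2\mu-1\leq m\leq 2\mu$. Consider the plane curve $C=\mu L_1+\cdots+\mu L_N$ as a scheme. Near $p_{ab}$ choose affine coordinates $\xi,\eta$ in which $L_a$ and $L_b$ are given by $\xi=0$ and $\eta=0$. The curve $C$ is then given locally by $\xi^\mu\eta^\mu=0$. Since $(\xi^\mu)\cap(\eta^\mu)=(\xi^\mu\eta^\mu)$, the sequence
\[ 0\to\cO_C\to\bigoplus_a\cO_{\mu L_a}\to\bigoplus_{a<b}\cO_{\mu L_a\cap\mu L_b}\]
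is exact.

The inequality $m\geq 2\mu-1$ gives $(\xi,\eta)^m\subseteq(\xi^\mu,\eta^\mu)$. Hence the restrictions $F_a|_{\mu L_a}$ agree on the intersections and define a section of $\cO_C(d)$. This section lifts to a form $F\in S_d$, because $H^1(\PP^2,\cO(d-N\mu))=0$.

Now $F_a-F$ is divisible by $\xi^\mu$ and $F_b-F$ is divisible by $\eta^\mu$. These two polynomials have the same terms of degree less than $m$. Any such term is divisible by $\xi^\mu\eta^\mu$, which has degree $2\mu\geq m$. Therefore there are no such terms.
\end{proof}

The second fact is the known bound for star configurations, see \cite{BH}. We include its short proof.

\begin{lemma}\label{lem-star}
If a nonzero form $F\in S_d$ has multiplicity at least $m$ at every $p_{ab}$, then $2d\geq Nm$.
\end{lemma}

\begin{proof}
Write $F=F'\prod_a L_a^{c_a}$, where no $L_a$ divides $F'$, and let $c=\sum_a c_a\leq d$. Choose $a$ with $c_a\leq d/N$. Counting the zeros of $F'$ on $L_a$, we get
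\[ d-c\ \geq\ \sum_{b\neq a}(m-c_a-c_b) = (N-1)m-(N-2)c_a-c.\]
Thus $(N-1)m\leq d+(N-2)d/N=2d(N-1)/N$.
\end{proof}

\section{Proofs of the remaining results.}

\subsection{Proof of Theorem~\ref{thm-crit}.}

Let $\theta=\theta(Z)$ and let $U$ be the cone (\ref{eq-range}) in the $(r,d)$-plane. For a lattice point $p=(r,d)$ in $U$, put $g(p)=h_Z(d-r,d)$. Consider the linear function
\[ \lambda(r,d)=d-\theta(d-r).\]
It is injective on $\ZZ^2$ because $\theta$ is irrational. The ray $\lambda=0$, $d>0$ lies in the interior of $U$ because $4<\theta<n$. The definition of $\theta$ gives two properties of $g$:
\begin{enumerate}
\item If $g(p)\neq 0$, then $\lambda(p)\geq 0$.
\item For every $\varepsilon>0$ there are points $p=(r,d)\in U$ with $g(p)\neq 0$, $\lambda(p)\leq\varepsilon(d-r)$, and $d-r$ arbitrarily large.
\end{enumerate}
To make $d-r$ large in (2), take powers of one form.

Suppose that $QH_\Delta$ is a polynomial for some nonzero polynomial $Q(s,t)$. Write
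\[ (1-t)^3Q=\sum_{\delta\in D}q_\delta\, s^{\delta_1}t^{\delta_2},\]
with all $q_\delta\neq 0$. The difference operator $\phi\mapsto\sum_\delta q_\delta\,\phi(\cdot-\delta)$ annihilates the function $\dim S^r_d(\Delta)$, extended by zero to $\ZZ^2$, at all but finitely many points. It also annihilates $P_{n,k}$, which for fixed $r$ is a polynomial of degree at most $2$ in $d$. By Theorem~\ref{thm-fat}, it annihilates $g$ at all points of $U$ that are sufficiently far from the boundary of $U$.

There is a unique element of $D$ at which $\lambda$ is minimal. Solving for the corresponding term and shifting, we obtain a relation
\begin{equation}\label{eq-rec}
g(p)=\sum_{\delta\in D'}q'_\delta\, g(p-\delta).
\end{equation}
Here $D'$ is a finite set, possibly empty, and there is a constant $c>0$ such that $\lambda(\delta)\geq c$ for all $\delta\in D'$. The relation holds whenever $p\in U$ is at distance greater than some constant from the boundary of $U$.

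Take $p$ as in (2) and let $m=d-r$. By (\ref{eq-rec}) we can pass from $p$ to a point $p-\delta$ at which $g$ is again nonzero. Do this $\lfloor\varepsilon m/c\rfloor+1$ times. All the points visited are within distance $O(\varepsilon m+1)$ of the point $m(\theta-1,\theta)$ on the ray $\lambda=0$. The distance from that point to the boundary of $U$ is a fixed positive multiple of $m$. So if $\varepsilon$ is small and $m$ is large, then (\ref{eq-rec}) applies at every step. At the last point $g$ is nonzero and $\lambda$ is negative. This contradicts (1). \qed

\subsection{Proof of Proposition~\ref{prop-ex}.}

In this proof we work over $\CC$. Consider the morphism
\[ \nu:\PP^1\to\PP^2,\qquad \nu(a,b)=\big(a^2b,\ b^2(a+b),\ (a+b)^2a\big).\]
It sends $[0:1]$, $[1:0]$ and $[1:-1]$ to the three coordinate points, which we call $p_8,p_9,p_{10}$. Its image $\Gamma$ is therefore not a line. Hence $\Gamma$ is an irreducible cubic and $\nu$ is its normalization. For either primitive cube root of unity $\omega$ we have
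\begin{equation}\label{eq-node}
\nu(\omega,1)=\omega^2\cdot(1,-1,1).
\end{equation}
Thus $\Gamma$ has a node at $[1:-1:1]$, and $\nu$ maps $\PP^1(\QQ)$ injectively to the smooth locus of $\Gamma$.

Let $p_1,\ldots,p_7$ be the points $\nu(u^2,v^2)$, for the triples in Table~\ref{tab}. Since $u^2+v^2=w^2$, the set $Z$ is the inverse image of $\{p_1,\ldots,p_{10}\}$ under the map
\[ \psi([X_0:X_1:X_2])=[X_0^2:X_1^2:X_2^2].\]
Let $Y$ be the blowup of $\PP^2$ at $p_1,\ldots,p_{10}$. Let $H$ be the class of a line and $E_i$ the exceptional curves. We write $\Gamma$ also for the strict transform of the cubic, so that $\Gamma=-K_Y$ and $\Gamma^2=-1$.

\begin{lemma}\label{lem-disjoint}
No irreducible curve in $Y$ is disjoint from $\Gamma$.
\end{lemma}

\begin{proof}
Such a curve would be the strict transform of an irreducible plane curve $F=0$, of some degree $e$ and with multiplicities $m_i$ at $p_i$. Write $p_i=\nu(a_i,b_i)$ with $a_i,b_i$ coprime integers. Disjointness implies that
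\[ F(\nu(a,b))=\kappa\prod_{i=1}^{10}(b_ia-a_ib)^{m_i}\]
for some $\kappa\neq 0$. Let $\alpha_i=b_i\omega-a_i\in\ZZ[\omega]$. We evaluate at $(\omega,1)$ and at $(\bar\omega,1)$. By (\ref{eq-node}), the product
\[ \prod_{i=1}^{10}(\alpha_i/\bar\alpha_i)^{m_i}\]
is a root of unity.

The norm of $\alpha_i$ is $a_i^2+a_ib_i+b_i^2$. It equals $1$ for $i\geq 8$, and for $i\leq 7$ it is listed in Table~\ref{tab}. The largest prime in each row of the table occurs in no other row. For $i\leq 7$, let $\pi$ be a prime of $\ZZ[\omega]$ that lies over the largest prime in row $i$ and divides $\alpha_i$. Then $\pi$ divides no $\alpha_j$ or $\bar\alpha_j$ with $j\neq i$. Nor does it divide $\bar\alpha_i$. Otherwise it would divide $\alpha_i-\bar\alpha_i=\pm b_i\sqrt{-3}$, and hence both $b_i$ and $a_i$. Taking the valuation at $\pi$, we get $m_i=0$.

It follows that $m_8+m_9+m_{10}=3e$, so $m_8=m_9=m_{10}=e$. An irreducible curve of degree $e$ with a point of multiplicity $e$ is a line. But no line contains the three coordinate points.
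\end{proof}

Let $A=E_1+\cdots+E_7$ and $A'=E_8+E_9+E_{10}$, and consider the real class
\[ T=(21-\sqrt{21})H-6A-(7-\sqrt{21})A'.\]
One checks that $T^2=0$ and $T\cdot\Gamma=0$. We claim that $T$ is nef. The argument is a known one for ten points on a cubic; compare \cite{Harbourne, deFernex}.

By the Hodge index theorem, $T\cdot C\geq 0$ for every class $C$ with $C^2\geq 0$ and $C\cdot H\geq 0$. So we only need to consider irreducible curves $C\neq\Gamma$ with $C^2<0$. By Lemma~\ref{lem-disjoint} we have $K_Y\cdot C<0$, and adjunction gives $C^2=-1$ and $C\cdot\Gamma=1$. Then $(C+\Gamma)^2=0$, and so
\[ T\cdot C=T\cdot(C+\Gamma)\geq 0.\]
This proves the claim.

Put $\theta=(51+\sqrt{21})/10$. We have the identity
\[ (\sqrt{21}-1)(\theta H-2A-A')=T+(2\sqrt{21}-8)\Gamma,\]
in which $2\sqrt{21}-8>0$. Hence the class $\theta H-2A-A'$ is pseudoeffective and orthogonal to $T$.

Let $\beta>\theta$ be rational. The class $\beta H-2A-A'$ is big. So for some $j>0$ there is a nonzero form of degree $\beta j$ with multiplicity at least $2j$ at $p_1,\ldots,p_7$ and at least $j$ at $p_8,p_9,p_{10}$. The map $\psi$ is a local isomorphism over $p_1,\ldots,p_7$, and pullback by $\psi$ exactly doubles multiplicities at the coordinate points. The pullback of our form thus has degree $2\beta j$ and multiplicity at least $2j$ at every point of $Z$. This shows that $\theta(Z)\leq\theta$.

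Conversely, let $F$ be a nonzero form of degree $d$ with multiplicity at least $m$ at every point of $Z$. The product of the four forms $F(X_0,\pm X_1,\pm X_2)$ has degree $4d$ and is even in $X_1$ and $X_2$, hence also in $X_0$. It is therefore the pullback of a form of degree $2d$. That form has multiplicity at least $4m$ at $p_1,\ldots,p_7$ and at least $2m$ at $p_8,p_9,p_{10}$. Since $T$ is nef,
\[ 0\leq T\cdot\big(2dH-2m(2A+A')\big)=2(d-\theta m)\,T\cdot H.\]
Hence $d\geq\theta m$, and $\theta(Z)=\theta$. \qed

\subsection{Proofs of Corollaries~\ref{cor-all} and~\ref{cor-test}.}

Let $Z\subset\PP^2(\RR)$ have $k\geq 1$ points. Choose coordinates in which all the points have positive entries. Then $Z'=\psi^{-1}(Z)$ consists of $4k$ real points. The space of forms with multiplicity at least $m$ on $Z'$ is invariant under sign changes of the variables. It is therefore spanned by forms
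\[ X_0^{\epsilon_0}X_1^{\epsilon_1}X_2^{\epsilon_2}F(X_0^2,X_1^2,X_2^2),\qquad \epsilon_i\in\{0,1\},\]
and such a form lies in the space exactly when $F$ has multiplicity at least $m$ on $Z$. This gives
\[ \sum_d h_{Z'}(m,d)\,t^d=(1+t)^3\sum_d h_Z(m,d)\,t^{2d}.\]
Change coordinates and repeat the construction with $Z'$. We get a set $Z''$ of $n=16k$ real points with
\[ \sum_d h_{Z''}(m,d)\,t^d=(1+t)^3(1+t^2)^3\sum_d h_Z(m,d)\,t^{4d}.\]
Thus $h_{Z''}$ determines $h_Z$. Moreover, $h_{Z''}(m,d)=0$ for $d<4m$, because $h_Z(m,d)=0$ for $d<m$. For $d\geq nm$, any $n$ points of multiplicity $m$ impose independent conditions, so
\[ h_{Z''}(m,d)=\binom{d+2}{2}-n\binom{m+1}{2}.\]
The remaining values are given by Theorem~\ref{thm-fat}, applied to $Z''$ and $n$. This proves Corollary~\ref{cor-all}.

For Corollary~\ref{cor-test} we use Halphen's configurations of nine points. Let $C$ be a smooth real cubic. The group $C(\RR)$ contains a circle. So for every $j\geq 1$ there is a set $Z_j$ of nine real points on $C$ such that the line bundle $M=\cO_C(3)(-Z_j)$ has order exactly $j$. On the blowup of the plane at $Z_j$ we have the exact sequences
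\[ 0\to\cO((m-1)C)\to\cO(mC)\to M^{\otimes m}\to 0.\]
The bundle $M^{\otimes m}$ has no cohomology for $0<m<j$, it is trivial for $m=j$, and $H^1(\cO)=0$. It follows that $h_{Z_j}(m,3m)=1$ for $m<j$ and $h_{Z_j}(j,3j)=2$. In particular, the functions $h_{Z_j}$ are pairwise distinct.

By Corollary~\ref{cor-all}, the corresponding triangulations $\Delta_j$ have pairwise distinct series and a bounded number of triangles. Hence infinitely many of them have the same combinatorial type. Now fix $r_0$. For $r\leq r_0$ and $d\leq 4r_0$, the numbers $\dim S^r_d(\Delta_j)$ are bounded independently of $j$. For $r\leq r_0$ and $d>4r_0$, they are determined by the combinatorial type and the number of slopes at each interior vertex \cite{AS}. So there are only finitely many possibilities for the collection of all dimensions with $r\leq r_0$, and two of the triangulations must share the same one. \qed

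\begin{thebibliography}{99}

\bibitem{ANS}
P.~Alfeld, M.~Neamtu and L.~L. Schumaker.
\newblock Dimension and local bases of homogeneous spline spaces.
\newblock {\em SIAM J. Math. Anal.}, 27:1482--1501, 1996.

\bibitem{AS}
P.~Alfeld and L.~L. Schumaker.
\newblock The dimension of bivariate spline spaces of smoothness $r$ for degree $d\geq 4r+1$.
\newblock {\em Constr. Approx.}, 3:189--197, 1987.

\bibitem{BCNZ}
J.~P. Bell, S.~Chen, K.~D. Nguyen and U.~Zannier.
\newblock D-finiteness, rationality, and height III: multivariate P\'olya--Carlson dichotomy.
\newblock {\em Math. Z.}, 306, 2024.

\bibitem{BR}
L.~J. Billera and L.~L. Rose.
\newblock A dimension series for multivariate splines.
\newblock {\em Discrete Comput. Geom.}, 6:107--128, 1991.

\bibitem{BH}
C.~Bocci and B.~Harbourne.
\newblock Comparing powers and symbolic powers of ideals.
\newblock {\em J. Algebraic Geom.}, 19:399--417, 2010.

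\bibitem{CW}
C.~K. Chui and R.-H. Wang.
\newblock Multivariate spline spaces.
\newblock {\em J. Math. Anal. Appl.}, 94:197--221, 1983.

\bibitem{deFernex}
T.~de Fernex.
\newblock On the Mori cone of blow-ups of the plane.
\newblock {\em arXiv:1001.5243}.

\bibitem{DV}
M.~DiPasquale and N.~Villamizar.
\newblock A lower bound for splines on tetrahedral vertex stars.
\newblock {\em SIAM J. Appl. Algebra Geom.}, 5:250--277, 2021.

\bibitem{DY}
M.~DiPasquale and B.~Yuan.
\newblock Planar splines on a triangulation with a single totally interior edge.
\newblock {\em arXiv:2306.16825}.

\bibitem{EI}
J.~Emsalem and A.~Iarrobino.
\newblock Inverse system of a symbolic power, I.
\newblock {\em J. Algebra}, 174:1080--1090, 1995.

\bibitem{GS}
A.~V. Geramita and H.~K. Schenck.
\newblock Fat points, inverse systems, and piecewise polynomial functions.
\newblock {\em J. Algebra}, 204:116--128, 1998.

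\bibitem{Harbourne}
B.~Harbourne.
\newblock Complete linear systems on rational surfaces.
\newblock {\em Trans. Amer. Math. Soc.}, 289:213--226, 1985.

\bibitem{Hong}
D.~Hong.
\newblock Spaces of bivariate spline functions over triangulation.
\newblock {\em Approx. Theory Appl.}, 7:56--75, 1991.

\bibitem{LS}
M.-J. Lai and L.~L. Schumaker.
\newblock {\em Spline functions on triangulations}.
\newblock Cambridge University Press, Cambridge, 2007.

\bibitem{LST}
M.~Lanini, H.~Schenck and J.~Tymoczko.
\newblock The algebra of splines: duality, group actions and homology.
\newblock {\em arXiv:2312.09829}.

\bibitem{OpenAI}
OpenAI.
\newblock Nagata's conjecture for plane curves.
\newblock Preprint, github.com/openai/math, 2026.

\bibitem{Schumaker}
L.~L. Schumaker.
\newblock On the dimension of spaces of piecewise polynomials in two variables.
\newblock In {\em Multivariate approximation theory}, pages 396--412. Birkh\"auser, Basel, 1979.

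\bibitem{Strang}
G.~Strang.
\newblock The dimension of piecewise polynomial spaces, and one-sided approximation.
\newblock In {\em Lecture Notes in Math.} 363, pages 144--152. Springer, Berlin, 1974.

\bibitem{Tevelev}
J.~Tevelev.
\newblock On OpenAI's proof of the Nagata conjecture.
\newblock {\em arXiv:2610.30050}.

\bibitem{Whiteley}
W.~Whiteley.
\newblock Some matroids from discrete applied geometry.
\newblock In {\em Matroid theory}, Contemp. Math. 197, pages 171--311. Amer. Math. Soc., Providence, 1996.

\bibitem{Woods}
K.~Woods.
\newblock Presburger arithmetic, rational generating functions, and quasi-polynomials.
\newblock {\em J. Symb. Log.}, 80:433--449, 2015.

\end{thebibliography}

\end{document}
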